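\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\vl}{\bm{v}_{\mathrm{l}}}
\newcommand{\Vc}{V_{\mathrm{c}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
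\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Abelian Subalgebras and the Factorization of\\
Generalized Positive Energy Representations of Jet Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G=J_0^\infty(V;K)$ be the group of $\infty$-jets of maps from a
finite-dimensional vector space to a compact simple Lie group, and let a Lie
group $P$ act on $G$. Niestijl gave conditions under which a projective unitary
representation of $G\rtimes P$ of (generalized) positive energy factors, on $G$,
through the $2$-jets or through $K$. We give a short common proof of his three
main theorems. It rests on one fact: in a separating family of
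finite-dimensional quotients, the energy generator commutes with every Abelian
subalgebra that it normalizes. The proof needs no normal forms, no
classification of cocycles and no structure theory of admissible Lie algebras.
It also extends the $2$-jet theorem to generalized positive energy and removes
the non-resonance hypotheses involving the vertical part of the action.
\end{abstract}

\section{Introduction}

The subject of this paper is the representation theory of the jet group
$G=J_0^\infty(V;K)$, where $V$ is a real vector space of finite dimension and
$K$ is a compact simple Lie group. Its Lie algebra is $\fg=R\otimes\fk$, with
$R=\R\llbracket V^\ast\rrbracket$ and $\fk=\mathrm{Lie}(K)$. Suppose that a
finite-dimensional Lie group $P$ acts smoothly on $G$, and let
$D:\fp\to\mathrm{der}(\fg)$ be the derived action. Positive energy at $p\in\fp$
means that the Hamiltonian associated to $p$ is bounded below.
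\emph{Generalized} positive energy asks only that, for a dense space of vectors,
each expectation value be bounded below along the adjoint orbit of the
generator.

\medskip\noindent
These representations arise in the study of gauge groups. Janssens and Neeb
\cite{JN24} showed that positive energy representations of the identity
component of a gauge group localize on one-dimensional submanifolds, provided
that the flow on the base has no fixed points. Jet groups describe
representations localized at a fixed point. This case was taken up by Niestijl
\cite{Nie23}, who introduced the generalized condition in order to include KMS
states, and who proved three main factorization theorems
\cite[Thms.~8.1, 8.3, 8.6]{Nie23}. His proof of the first combines a
decomposition theorem for unitary representations with the structure theory of
admissible Lie algebras \cite{Ne00}. The other two use the classification of
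continuous $2$-cocycles on $\fg$, the normal form theorems of
Poincar\'e--Dulac and Hermann, and normal forms for Maurer--Cartan elements.

\medskip\noindent
We replace these tools by a single elementary argument. Its starting point is
known: a linear functional that is bounded below on an affine line is constant
on it. Applied to lines in adjoint orbits, this gives the degenerate case of the
Cauchy--Schwarz estimates in \cite[Sec.~3.4]{JN24} and \cite[Lem.~4.3]{Nie23}.
It is also the standard proof that Abelian ideals of admissible Lie algebras are
central \cite[Lem.~2.7]{NO22}. What we change is where it is applied. In
\cite{Nie23} one looks for commuting elements in the centrally extended jet
algebra itself, and this is what requires normal forms and an explicit cocycle.
We first divide by the largest ideal on which a given expectation value
vanishes. The quotient is finite-dimensional, so commuting elements can be read
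off from an extreme eigenvalue, or from the end of a lower central series.

\subsubsection*{Structure of the paper}

Part~\ref{part:general} does not involve jets. It contains the definitions, the
construction of the quotients (Section~\ref{sec:gpe}), and a lemma on
finite-dimensional Lie algebras (Section~\ref{sec:rigid}). In
Part~\ref{part:jets} we fix notation (Section~\ref{sec:notation}) and deduce the
three theorems (Section~\ref{sec:proofs}). The appendix, on which nothing else
depends, covers the two supplementary results \cite[Thms.~8.4, 8.5]{Nie23}.

\subsubsection*{Overview of main results}

As in \cite{Nie23}, the action has the form
$D(p)=-\cL_{\bm v(p)}+\ad_{\sigma(p)}$, with $\bm v(p)$ a formal vector field
vanishing at $0$ and $\sigma(p)\in\fg$. Let $\vl(p)\in\mathfrak{gl}(V)$ be the
linear part of $\bm v(p)$, and $\sigma_0(p)\in\fk$ the constant term of
$\sigma(p)$. We write $I$ for the maximal ideal of $R$, and $P^m(V)$ for the
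homogeneous polynomials of degree $m$. In the three theorems, $\opi$ is a
continuous projective unitary representation of $\fg\rtimes_D\fp$, and
$\fC(\opi)\subseteq\fp$ is the set of points at which it has generalized
positive energy.

\begin{theorem}\label{thm:A}
Let $p\in\fp$ be such that $\vl(p)$ is invertible.
\begin{enumerate}
\item If $p\in\fC(\opi)$, then $\opi$ vanishes on $I^3\otimes\fk$ and on
$D(p)(I^2\otimes\fk)$.
\item Every smooth projective unitary representation $\orho$ of $G\rtimes P$ of
positive energy, or of generalized positive energy, at $p$ factors through
$J_0^2(V;K)\rtimes P$. It is trivial on the subgroup
$(-\cL_{\vl(p)}+\ad_{\sigma_0(p)})(P^2(V)\otimes\fk)$ of $J_0^2(V;K)$.
\end{enumerate}
\end{theorem}

\noindent
In \cite[Thm.~8.1]{Nie23} this is proved for positive energy, assuming that
$\Spec(\ad_{\sigma_0(p)})\cap\Spec(\vl(p))=\emptyset$. That assumption implies
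ours, since $0$ is always an eigenvalue of $\ad_{\sigma_0(p)}$.

\begin{theorem}\label{thm:B}
If $\Spec(\vl(p))\cap i\R=\emptyset$ for some $p\in\fC(\opi)$, then
$\opi|_{\fg}$ factors through $\fk$.
\end{theorem}

\noindent
This contains the second main theorem \cite[Thm.~8.3]{Nie23}, which we state and
deduce in its original form as Corollary~\ref{cor:B}. Theorem~\ref{thm:center}
gives a version with no spectral hypothesis at all.

\begin{theorem}\label{thm:C}
Let $\fp$ be simple and non-compact, with
$\bigcap_{p\in\fp}\ker\vl(p)=\{0\}$. If $\fC(\opi)$ contains a $P$-invariant
convex cone $\fC$ that is not pointed, then $\opi|_{\fg}$ factors through $\fk$.
\end{theorem}

\noindent
The condition on $\vl$ holds for every non-trivial irreducible representation,
which is the case treated in \cite[Thm.~8.6]{Nie23}.

\part{Generalized Positive Energy and Abelian Subalgebras}\label{part:general}

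\section{Generalized Positive Energy Representations}\label{sec:gpe}

We use the definitions of \cite{Nie23}. A \emph{continuous unitary
representation} $\pi$ of a locally convex Lie algebra $\fh$ is a representation
by skew-symmetric operators on a complex pre-Hilbert space $\cD$, such that all
maps $x\mapsto\pi(x)\psi$ are continuous. Each $\psi\in\cD$ then defines a
continuous linear functional
\[
\ell_\psi:\fh\to\R,\qquad \ell_\psi(x):=\langle\psi,-i\pi(x)\psi\rangle .
\]

\begin{definition}\label{def:gpe}
We say that $\pi$ has \emph{generalized positive energy} (g.p.e.) at
$\xi\in\fh$ if there are a connected Lie group $H$ with Lie algebra $\fh$ and a
dense subspace $\cD_0\subseteq\cD$ such that $\ell_\psi$ is bounded below on
$\Ad_H(\xi)$ for each $\psi\in\cD_0$.
\end{definition}

\noindent
A continuous \emph{projective} unitary representation $\opi$ of a locally convex
Lie algebra $\mathfrak l$ is given by its lift. This is a continuous unitary
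representation $\pi$ of a central extension
$\fh=\R\bm c\oplus_\omega\mathfrak l$, with $\omega$ a continuous $2$-cocycle
and $\pi(\bm c)=i$. The kernel of $\opi$ is the image of $\ker\pi$ in
$\mathfrak l$, and $\opi$ has g.p.e.\ at $p\in\mathfrak l$ if $\pi$ has g.p.e.\
at some $\xi$ covering $p$.

\begin{remark}\label{rem:groups}
A projective unitary representation $\orho$ of a Lie group is \emph{smooth} if
its smooth rays are dense. It then lifts to a smooth unitary representation
$\rho$ of a central Lie group extension by $\T$
\cite[Thm.~4.3, Cor.~4.5]{JN19}. Energy conditions on $\orho$ refer to the
derived representation $\pi=d\rho$ on the space $\cD$ of smooth vectors. In
particular, \emph{positive energy} at $p$ means that $-i\pi(\xi)\geq0$ for some
$\xi$ covering $p$. This implies g.p.e.\ at $p$, because
$\ell_\psi(\Ad_h\xi)=\ell_{\rho(h)^{-1}\psi}(\xi)\geq0$.
\end{remark}

\begin{definition}
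An element $\xi$ of a Lie algebra is \emph{rigid} if $[\xi,\fa]=0$ for every
Abelian subalgebra $\fa$ with $[\xi,\fa]\subseteq\fa$.
\end{definition}

\begin{lemma}\label{lem:quotients}
Let $\pi$ have g.p.e.\ at $\xi\in\fh$, with $H$ and $\cD_0$ as in
Definition~\ref{def:gpe}. For $\psi\in\cD_0$, let $\fj_\psi$ be the largest
ideal of $\fh$ contained in $\ker\ell_\psi$, and put $\fq_\psi:=\fh/\fj_\psi$.
\begin{enumerate}
\item $\bigcap_{\psi\in\cD_0}\fj_\psi\subseteq\ker\pi$.
\item If $\dim\fq_\psi<\infty$, then the image of $\xi$ in $\fq_\psi$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell_\psi(x)=0$ for all $\psi\in\cD_0$, then $\pi(x)\cD_0=0$ by polarization
and density. Hence $\pi(x)=0$ by skew-symmetry. This proves the first point.

For the second, we begin by passing the group action to $\fq:=\fq_\psi$. The
ideal $\fj_\psi$ is closed, by maximality. If $\gamma$ is a smooth path in $H$
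with $\gamma(0)=1$, then $y(t):=\Ad_{\gamma(t)}y_0$ solves
$y'=[\gamma'\gamma^{-1},y]$. Modulo $\fj_\psi$ this is a linear differential
equation in finite dimensions, so $y(t)\in\fj_\psi$ whenever $y_0\in\fj_\psi$.
Thus $\Ad$ induces a smooth homomorphism $A:H\to\GL(\fq)$. Let $\Gamma$ be the
closure of its image. If $\gamma'(0)$ represents $x\in\fq$, then
$e^{\ad_x}=\lim_nA(\gamma(1/n))^n$. So the group $\Gamma$ contains $e^{\ad_x}$
for all $x\in\fq$. Regarding $\xi$ as an element of $\fq$ and $\ell_\psi$ as a
functional on $\fq$, we see by continuity that $\ell_\psi$ is bounded below on
$\Gamma\xi$.

Now let $x$ lie in an Abelian subalgebra of $\fq$ normalized by $\xi$. Then
$[x,[x,\xi]]=0$, so for $g\in\Gamma$ we have
\[
\ell_\psi\big(g\,e^{t\,\ad_x}\xi\big)
=\ell_\psi(g\xi)+t\,\ell_\psi\big(g[x,\xi]\big),\qquad t\in\R .
\]
This is bounded below in $t$, so $\ell_\psi$ vanishes on the span of
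$\Gamma[x,\xi]$. Being $\Gamma$-invariant, this span is an ideal of $\fq$. It is
zero by the maximality of $\fj_\psi$, and so $[x,\xi]=0$.
\end{proof}

\section{Restrictions Imposed by Rigidity}\label{sec:rigid}

Both conclusions of the next lemma are familiar from the theory of invariant
cones, see \cite{HHL89} and \cite[Ch.~VII]{Ne00}, and the use of Abelian ideals
in the second is borrowed from there. They follow directly from rigidity.

\begin{lemma}\label{lem:rigid}
Let $\xi$ be a rigid element of a finite-dimensional real Lie algebra $\fq$.
\begin{enumerate}
\item $\Spec(\ad_\xi)\subseteq i\R$.
\item Let $\fm$ be a nilpotent ideal of $\fq$ that lies in the ideal generated
by $\xi$, $[\fm,\fm]$ and the center of $\fq$. Then $[\fm,\fm]$ commutes with
$\fm$ and with $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an eigenvalue $\lambda$ of $\ad_\xi$ with $|\re\lambda|$ maximal, and an
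eigenvector $z=x+iy$ with $x,y\in\fq$. Suppose that $\re\lambda\neq0$. Then
$\lambda+\overline\lambda$ is not an eigenvalue, so $[z,\overline z]=0$. Hence
$\R x+\R y$ is an Abelian subalgebra normalized by $\xi$. Rigidity gives
$\lambda=0$, a contradiction.

For the second point, let $\fm=\fm^1\supseteq\fm^2\supseteq\cdots$ be the lower
central series. Suppose that its last non-zero term $\fm^s$ has $s\geq3$. Since
$[\fm^2,\fm^{s-1}]=0$ and $\fm^{s-1}\subseteq\fm^2$, the ideal $\fm^{s-1}$ is
Abelian, and therefore commutes with $\xi$. Its centralizer is thus an ideal
containing $\xi$, $\fm^2$ and the center, so it contains $\fm$. This gives
$\fm^s=0$, a contradiction. Hence $\fm^3=0$. Then $\fm^2$ is an Abelian ideal,
so it commutes with $\xi$.
\end{proof}

\part{Factorization Theorems for Jet Lie Groups and Algebras}\label{part:jets}

\section{Notation}\label{sec:notation}

Put $\fg^\sharp:=\fg\rtimes_D\fp$, $\fn:=I\otimes\fk$ and
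$\fn^m:=I^m\otimes\fk$. The $\fn^m$ are ideals of $\fg^\sharp$. As $\fk$ is
perfect, we have $[\fk,\fn]=\fn$ and $[\fn,\fn^m]=\fn^{m+1}$. The ring
$R=\prod_mP^m(V)$ has the product topology, so every $0$-neighborhood of
$\fg^\sharp$ contains some $\fn^m$. On $\fn^m/\fn^{m+1}\cong P^m(V)\otimes\fk$,
the derivation $D(p)$ induces the operator
\[
D_m(p):=-\cL_{\vl(p)}\otimes1+1\otimes\ad_{\sigma_0(p)} .
\]
Here $\Spec(\ad_{\sigma_0(p)})\subseteq i\R$, because $\fk$ is compact.

\section{Projective Unitary G.P.E.\ Representations of $\fg^\sharp$}
\label{sec:proofs}

Let $\opi$ be a continuous projective unitary representation of $\fg^\sharp$,
with lift $\pi$ to $\fh=\R\bm c\oplus_\omega\fg^\sharp$. Given $p\in\fC(\opi)$,
choose $\xi\in\fh$ covering $p$ at which $\pi$ has g.p.e., and let $\cD_0$,
$\fj_\psi$ and $\fq_\psi$ be as in Lemma~\ref{lem:quotients}. We keep the
symbols $\xi$ and $\bm c$ for their images in $\fq_\psi$, and write
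\[
\beta_\psi:\fg^\sharp=\fh/\R\bm c\longrightarrow\fq_\psi/\R\bm c
\]
for the quotient homomorphism. Throughout, $\psi$ ranges over $\cD_0$.

\begin{lemma}\label{lem:jets}~
\begin{enumerate}
\item Each $\fj_\psi$ contains some $\fn^m$. Consequently $\fq_\psi$ is
finite-dimensional, $\xi$ is rigid in $\fq_\psi$, and $\beta_\psi(\fn)$ is
nilpotent.
\item If $\beta_\psi(x)=0$ for all $\psi$, then
$[\fg^\sharp,x]\subseteq\ker\opi$.
\item If $\beta_\psi(\fn)=\beta_\psi(\fn^2)$ for all $\psi$, then
$\fn\subseteq\ker\opi$, that is, $\opi|_\fg$ factors through $\fk$.
\end{enumerate}
\end{lemma}

\begin{proof}~
\begin{enumerate}
\item Take a $0$-neighborhood $U\subseteq\fg^\sharp$ such that $\ell_\psi$ is
bounded on $U$ and $\omega$ on $U\times U$. It contains a subspace $\fn^m$, and
rescaling gives $\ell_\psi(\fn^m)=0$ and $\omega(\fn^m,\fg^\sharp)=0$. So
$\fn^m$ is an ideal of $\fh$ inside $\ker\ell_\psi$. Rigidity now follows from
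Lemma~\ref{lem:quotients}(2).
\item We have $x\in\fj_\psi+\R\bm c$ for all $\psi$, so in $\fh$ we get
$[\fh,x]\subseteq\bigcap_\psi\fj_\psi\subseteq\ker\pi$.
\item Each $\beta_\psi(\fn)$ is perfect and nilpotent, hence zero. Apply the
previous point and $\fn=[\fk,\fn]$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:generation}
Let $\fa$ be an ideal of $\fg^\sharp$ with
$\bigcap_{q\in\fa\cap\fp}\ker\vl(q)=\{0\}$. Then $\fn\subseteq\fa+\fn^2$.
\end{lemma}

\begin{proof}
For $q\in\fa\cap\fp$, $f\in V^\ast$ and $X,Y\in\fk$, the Leibniz rule gives
\[
(\cL_{\bm v(q)}f)\,[X,Y]=[D(q)X,\,fY]-[D(q)(fX),\,Y]\in\fa .
\]
Modulo $I^2$ we have $\cL_{\bm v(q)}f=f\circ\vl(q)$. These linear forms span
$V^\ast$ by assumption, and the brackets $[X,Y]$ span $\fk$.
\end{proof}

\subsection{Factorization Through $2$-Jets}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\widehat\fn:=\R\bm c\oplus\fn\subseteq\fh$, and let $\fm$ be its image in
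$\fq_\psi$. This ideal is nilpotent, since $\fm/\R\bm c=\beta_\psi(\fn)$ is. Let
$\fb\subseteq\fq_\psi$ be the ideal generated by $\xi$, $[\fm,\fm]$ and the
center. The ideal $\beta_\psi^{-1}(\fb/\R\bm c)$ contains $p$ and $\fn^2$. As
$\vl(p)$ is invertible, it contains $\fn$ by Lemma~\ref{lem:generation}. So
$\fm\subseteq\fb$, and Lemma~\ref{lem:rigid}(2) applies. Since $\psi$ was
arbitrary,
\[
\big[\,\widehat\fn+\R\xi,\;[\widehat\fn,\widehat\fn]\,\big]
\subseteq\bigcap_\psi\fj_\psi\subseteq\ker\pi .
\]
Projecting to $\fg^\sharp$ gives $\fn^3+D(p)\fn^2\subseteq\ker\opi$, which is
the first assertion.

By Remark~\ref{rem:groups}, this applies to $\opi=d\orho$. Thus $\ker d\orho$
contains $\fn^3$, and it contains $D_2(p)y\in D(p)y+\fn^3$ for every
$y\in P^2(V)\otimes\fk$. For $x\in\fg\cap\ker d\orho$, the orbit of any smooth
ray under $\exp(\R x)$ has zero derivative, so $\orho(\exp x)=1$. Finally,
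composing jets with the local logarithm of $K$ shows that the kernel of
$G\to J_0^2(V;K)$ is $\exp(\fn^3)$. As $P^2(V)\otimes\fk$ is embedded in
$J_0^2(V;K)$ by the exponential map, the second assertion follows.
\end{proof}

\subsection{Factorization Through $\fk$}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider the action of $p$ on $W:=\beta_\psi(\fn)/\beta_\psi(\fn^2)$. As $W$ is
a subquotient of $\fq_\psi$, all eigenvalues lie in $i\R$, by
Lemma~\ref{lem:rigid}(1). As $W$ is a quotient of
$\fn/\fn^2=V^\ast\otimes\fk$, they are also eigenvalues of $D_1(p)$. So they
have the form $\nu-\mu$ with $\nu\in i\R$ and $\mu\in\Spec(\vl(p))$, and none of
them lies in $i\R$. Hence $W=0$, and Lemma~\ref{lem:jets}(3) applies.
\end{proof}

\noindent
To recover the formulation in \cite{Nie23}, let $\Sigma_p\subseteq\C$ be the set
of non-empty finite sums of eigenvalues of $\vl(p)$. Let $\Vc(p)\subseteq V$ be
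the real spectral subspace of $\vl(p)$ for the eigenvalues in $i\R$. For
$\fC\subseteq\fp$ put $\Vc(\fC):=\bigcap_{p\in\fC}\Vc(p)$, with annihilator
$\Vc(\fC)^\perp\subseteq V^\ast$.

\begin{corollary}[{\cite[Thm.~8.3]{Nie23}}]\label{cor:B}
If $\fC\subseteq\fC(\opi)$ and
$\Spec(\ad_{\sigma_0(p)})\cap\Sigma_p=\emptyset$ for every $p\in\fC$, then
$\opi$ vanishes on $R\Vc(\fC)^\perp\otimes\fk$. Thus $\opi|_\fg$ factors through
$\R\llbracket\Vc(\fC)^\ast\rrbracket\otimes\fk$.
\end{corollary}

\begin{proof}
There is nothing to prove if $\fC$ is empty, so let $p\in\fC$. If $\vl(p)$ had
an eigenvalue $\mu\in i\R$, then $0=\mu+\overline\mu$ would lie in both
$\Sigma_p$ and $\Spec(\ad_{\sigma_0(p)})$. So Theorem~\ref{thm:B} applies, and
$\opi$ vanishes on all of $I\otimes\fk$.
\end{proof}

\subsection{The Case of Simple $\fp$}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The edge $\fC\cap-\fC$ is a non-zero $P$-invariant subspace of the simple Lie
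algebra $\fp$, so $\fC(\opi)=\fp$. As $\fp$ is non-compact, we may take $p\neq0$
in the $(-1)$-eigenspace of a Cartan involution. Then $\ad_p$ is non-zero and
symmetric for an inner product, so $[p,y]=\lambda y$ for some $0\neq y\in\fp$
and $0\neq\lambda\in\R$. Form the maps $\beta_\psi$ for this $p$. By
Lemma~\ref{lem:rigid}(1) we have $\beta_\psi(y)=0$, and so $\beta_\psi(\fp)=0$
by simplicity. Lemma~\ref{lem:generation} with $\fa=\ker\beta_\psi$ gives
$\beta_\psi(\fn)=\beta_\psi(\fn^2)$, and Lemma~\ref{lem:jets}(3) applies.
\end{proof}

\part*{Appendix}
\appendix
\section{The Resonant Case}

The proof of Corollary~\ref{cor:B} shows that its non-resonance hypothesis
forces $\Vc(p)=\{0\}$. The same method handles arbitrary center subspaces, with
no hypothesis on $\sigma$ or $\fp$.

\begin{theorem}\label{thm:center}
For any $\fC\subseteq\fC(\opi)$ there is an automorphism $\phi$ of $R$, inducing
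the identity on $I/I^2$, such that
\[
\phi\big(R\Vc(\fC)^\perp\big)\otimes\fk\subseteq\ker\opi .
\]
So in suitable formal coordinates, $\opi|_\fg$ factors through
$\R\llbracket\Vc(\fC)^\ast\rrbracket\otimes\fk$. If $\bm v(p)$ commutes with the
semisimple part of $\vl(p)$ for every $p\in\fC$, one can take
$\phi=\mathrm{id}$.
\end{theorem}

\noindent
For $\fp$ simple and non-compact, the factorization is \cite[Thm.~8.5]{Nie23}.
The last assertion is \cite[Thm.~8.4]{Nie23}, without the assumption made there
that the coefficients of $\sigma(p)$ lie in a maximal Abelian subalgebra of
$\fk$.

\begin{proof}
Fix $p\in\fC$ and put $L:=\cL_{\bm v(p)}$. On each $R/I^m$, take the spectral
projection of $L$ for the eigenvalues outside $i\R$. These projections are real
and compatible with the quotient maps, so they define a linear map
$e_p:R\to R$. We claim that
\begin{equation}\label{eq:claim}
R\,e_p(R)\otimes\fk\subseteq\ker\opi .
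\end{equation}

As $\fk_\C$ is simple, $\ad(\fk)$ generates $\mathrm{End}(\fk)$ as an
associative algebra, by Burnside's theorem. The ideal $\fg\cap\ker\beta_\psi$ of
$\fg^\sharp$ is therefore of the form $J\otimes\fk$ for a subspace
$J\subseteq R$. This subspace contains some $I^m$, and it is $L$-invariant
because $L\otimes1=\ad_{\sigma(p)}-D(p)$. On $(R/J)\otimes\fk$, the operators
$D(p)$ and $-L\otimes1+1\otimes\ad_{\sigma_0(p)}$ preserve the filtration by the
images of the $I^k\otimes\fk$, $k\geq0$, and they agree on its successive
quotients. So they have the same spectrum, which lies in $i\R$ by
Lemma~\ref{lem:rigid}(1). It follows that the spectrum of $L$ on $R/J$ lies in
$i\R$, whence $e_p(R)\subseteq J$. Thus every $\beta_\psi$ vanishes on
$e_p(R)\otimes\fk$. Taking brackets with $\fg$, we obtain \eqref{eq:claim} from
Lemma~\ref{lem:jets}(2).

On $I/I^2=V^\ast$, the operator $L$ is the transpose of $\vl(p)$, so
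$e_p(f)\in f+I^2$ for $f\in\Vc(p)^\perp$. Since
$\Vc(\fC)^\perp=\sum_{p\in\fC}\Vc(p)^\perp$, this space has a basis
$x_1,\dots,x_r$ with $x_j\in\Vc(p_j)^\perp$ for some $p_j\in\fC$. Extend it to a
basis $x_1,\dots,x_d$ of $V^\ast$. Define $\phi$ by the substitution
$x_j\mapsto e_{p_j}(x_j)$ for $j\leq r$ and $x_j\mapsto x_j$ for $j>r$. Its
linear part is the identity, so it is an automorphism, and \eqref{eq:claim}
gives the required inclusion.

Finally, suppose that $\bm v(p)$ commutes with the semisimple part $\bm s$ of
$\vl(p)$. On $R/I^m$, the operator $\cL_{\bm s}$ is then semisimple and commutes
with $L$. Moreover $L-\cL_{\bm s}$ is nilpotent, because it is so on each
$I^k/I^{k+1}$. Hence $L$ and $\cL_{\bm s}$ have the same spectral projections.
As $\cL_{\bm s}$ preserves $V^\ast$, we get $e_p(f)=f$ for $f\in\Vc(p)^\perp$.
If this holds for all $p\in\fC$, then $\phi=\mathrm{id}$.
\end{proof}

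\end{document}
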